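\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf A short proof that quasi compatible vertex operators
generate a nonlocal vertex algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $W$ be a vector space. By a theorem of H.~Li, every maximal quasi
compatible subspace of $\Hom(W,W((x)))$ is a nonlocal vertex algebra
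having $W$ as a faithful quasi module, and every quasi compatible subset
generates such an algebra. We give a short, self-contained proof of this
theorem, including its equivariant form. The operator product expansion
is treated as a linear map that can be applied, one coefficient at a
time, in the middle of a product of fields. Applying it twice gives
weak associativity. Applying it once and comparing coefficients shows
that quasi compatibility is preserved by products. The proof uses no
delta functions, no residues and no appeal to Zorn's lemma.
\end{abstract}

\section{Introduction}

A basic way to construct a vertex algebra is to let a set of fields on a
vector space generate it. For mutually local fields this was done by Li
in \cite{li-local}. Borcherds replaced locality with a compatibility
condition in his theory of $G$ vertex algebras
(\cite{b}, Theorem 7.9), and Li \cite{li-g1} proved the corresponding
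result for what are now called nonlocal vertex algebras, or field
algebras \cite{bk}. Products of the generating functions of a quantum
affine algebra also have poles away from the diagonal. To cover them, Li
\cite{li} extended the construction to quasi compatible sets. The purpose
of this paper is to simplify the proof of that result.

We first recall what it says. A subset $S$ of $\E(W)=\Hom(W,W((x)))$ is
quasi compatible if every product $a_{1}(x_{1})\cdots a_{r}(x_{r})$ of its
elements has a ``denominator'' $P=\prod_{i<j}p(x_{i},x_{j})$, where $p$ is
a nonzero polynomial. This means that
$$F=P\,a_{1}(x_{1})\cdots a_{r}(x_{r})\in \Hom(W,W((x_{1},\dots,x_{r}))).$$
For $r=2$, expanding $F/P$ at $x_{1}=x_{2}+z$ defines a series
$Y_{\E}(a,z)b=\sum_{n}a_{n}b\,z^{-n-1}$ with coefficients in $\E(W)$. The
main theorem of \cite{li} has three parts (Theorems 2.17, 2.19 and 2.20;
we use the numbering of the arXiv version). First, a subspace that
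contains $1_{W}$ and is closed under the products $a_{n}b$ is a nonlocal
vertex algebra with $W$ as a faithful quasi module, provided that its
pairs and triples are quasi compatible. Second, this applies to every
maximal quasi compatible subspace. Third, every quasi compatible subset
generates a closed quasi compatible subspace, and one may also prescribe
a group of rescalings of $x$ under which it is to be stable. We prove all
three parts under the same hypotheses, as Theorems \ref{tclosed},
\ref{tmaximal} and \ref{tgenerate}.

The difficulty is that $Y_{\E}(a,z)b$ has infinitely many coefficients,
and the products $(a_{n}b)(x_{2})c(x_{3})$ need not have a common
denominator. The proof in \cite{li} consists of three different
computations. The product $Y_{\E}(a,z_{1})Y_{\E}(b,z_{2})c$ is computed in
Lemmas 2.15 and 2.16. The iterate $Y_{\E}(Y_{\E}(a,z_{0})b,z_{2})c$ is
computed by truncating the inner series, choosing an auxiliary polynomial
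for each truncation, taking residues and cancelling that polynomial again.
Finally, the analogue of Dong's lemma (Proposition 2.18) is obtained from
a delta function calculation with derivatives of a high power of the
denominator. The later extension to $\phi$-coordinated modules
\cite{li-phi} goes through analogues of the same two lemmas, and more
recent papers such as \cite{jklt} and \cite{kong} quote the construction.
We have not found a shorter proof in the literature.

Here the three computations are replaced by one observation. Expansion at
$y=x+z$ is a map $\tau$ defined on \emph{every} series in $y$ and $x$ that
has a denominator. It is linear over polynomials, and it commutes with
operators on $W$ acting from either side. So $\tau$ can be applied to the
equation $P\,a_{1}(x_{1})\cdots a_{r}(x_{r})=F$ in two adjacent variables,
separately for each monomial in the other variables. Since $P$ is a
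polynomial, each coefficient of this equation has only finitely many
terms, and the need for a denominator common to infinitely many series
does not arise. The result is
\begin{equation}\label{eintro}
P|_{x_{i}=x_{i+1}+z}\cdot
a_{1}(x_{1})\cdots \bigl(Y_{\E}(a_{i},z)a_{i+1}\bigr)(x_{i+1})\cdots a_{r}(x_{r})
=F|_{x_{i}=x_{i+1}+z}.
\end{equation}
For $r=3$, a second application of $\tau$ computes the product (if $i=2$)
and the iterate (if $i=1$) in the same way. For general $r$, the
coefficients of the powers of $z$ in (\ref{eintro}) form a triangular
system, and Dong's lemma can be read off from it.

Several ingredients are taken from earlier work. The operation $Y_{\E}$
comes from \cite{li-gamma}. Lemma 2.15 of \cite{li} is a form of the
linearity of $\tau$ over polynomials, and the proof of Lemma 2.16 there
already uses it coefficientwise for the product. For scalar series,
$\tau$ appears as a field embedding in Section 2 of \cite{jklt}. The plan
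of comparing the product and the iterate with the Taylor expansion of $F$
and then cancelling a unit is that of \cite{li}; compare also Section 3
of \cite{ba} for local fields. A Dong lemma for sequences of multiply
local fields is proved in \cite{r}. The stabilizer argument for the
spanning set in Theorem \ref{tgenerate} is from \cite{li-g1}. Our
contribution is to obtain (\ref{eintro}) directly, in every position and
for every $r$, and to derive both weak associativity and Dong's lemma from
it. No result of the papers just cited is assumed below.

The plan of the paper is the following. Section 2 contains the
definitions and the proof of (\ref{eintro}). Section 3 deduces the three
parts of Li's theorem.

\section{The operator product expansion as a linear map}

In this section we recall the necessary notions from \cite{li}, introduce
the map $\tau$, and prove the substitution rule on which the rest of the
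paper depends.

We work over $\C$. For a vector space $U$ we write
$U((x_{1},\dots,x_{r}))$ for
$U[[x_{1},\dots,x_{r}]][x_{1}^{-1},\dots,x_{r}^{-1}]$. A power of a sum of
two variables is expanded in nonnegative powers of the second one. Thus
the substitution $y=z+x$ is defined on all of $U((y))((x))$, and it
respects multiplication by polynomials.

\begin{de}
A \emph{nonlocal vertex algebra} is a triple $(V,Y,\vac)$, consisting of a
vector space, a linear map $Y(\cdot,z):V\to \Hom(V,V((z)))$ and a vector,
with the following properties. For $v\in V$ we have $Y(\vac,z)v=v$ and
$Y(v,z)\vac\in v+zV[[z]]$. For $u,v,w\in V$ there is an integer $l\ge 0$
with
\begin{equation}\label{eassoc}
(z_{0}+z_{2})^{l}Y(u,z_{0}+z_{2})Y(v,z_{2})w
=(z_{0}+z_{2})^{l}Y(Y(u,z_{0})v,z_{2})w.
\end{equation}
\end{de}

\begin{de}
A \emph{quasi module} for $V$ is a vector space $W$ with a linear map
$Y_{W}(\cdot,x):V\to \Hom(W,W((x)))$ that sends $\vac$ to the identity
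$1_{W}$ and has the following property. For $u,v\in V$ and $w\in W$ there
is a nonzero polynomial $f(y,x)$ with
\begin{equation}\label{equasi}
f(z+x,x)Y_{W}(u,z+x)Y_{W}(v,x)w=f(z+x,x)Y_{W}(Y(u,z)v,x)w.
\end{equation}
It is \emph{faithful} if $Y_{W}$ is injective.
\end{de}

Fix a vector space $W$. The elements $a=a(x)$ of $\E(W)=\Hom(W,W((x)))$
are called \emph{fields}. We call a series
$A\in (\End W)[[x_{1}^{\pm 1},\dots,x_{r}^{\pm 1}]]$ \emph{regular} if it
lies in $\Hom(W,W((x_{1},\dots,x_{r})))$. A \emph{denominator} of $A$ is a
nonzero polynomial $P$ for which $PA$ is regular. Nonzero polynomial
multiples of a denominator are again denominators.

\begin{de}
A sequence of fields $(a_{1},\dots,a_{r})$ is \emph{quasi compatible} if
$a_{1}(x_{1})\cdots a_{r}(x_{r})$ has a denominator of the form
$\prod_{i<j}p(x_{i},x_{j})$ with $p$ a polynomial. A set of fields is
\emph{quasi compatible} if all finite sequences of its elements are.
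\end{de}

Two variables of a regular series $F$ can be set equal, because on any
given $w\in W$ each coefficient of the result is a finite sum. Hence, with
$\partial_{i}=\partial/\partial x_{i}$,
\begin{equation}\label{etaylor}
F|_{x_{i}=x_{j}+z}=\bigl(e^{z\partial_{i}}F\bigr)|_{x_{i}=x_{j}}
\end{equation}
is a power series in $z$ whose coefficients are regular in the remaining
variables. This substitution respects multiplication by polynomials, and
it commutes with composition on either side with operators on $W$.

Let $\M$ be the space of all series in $(\End W)[[y^{\pm 1},x^{\pm 1}]]$
that have a denominator. For $A\in \M$ with denominator $p(y,x)$, set
\begin{equation}\label{etau}
\tau(A)=p(x+z,x)^{-1}\,(pA)|_{y=x+z}\in \E(W)((z)).
\end{equation}
The inverse is taken in the field $\C((x))((z))$, over which $\E(W)((z))$
is a vector space. Replacing $p$ by a nonzero multiple does not change
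(\ref{etau}). Therefore $\tau(A)$ is independent of $p$, and $\tau$ is
additive. For $q\in \C[y,x]$ and $g,h\in \End W$, the same $p$ is a
denominator of $q\,gAh$, so that
\begin{equation}\label{elinear}
\tau(q\,gAh)=q(x+z,x)\,g\,\tau(A)\,h.
\end{equation}

The operations of \cite{li-gamma} and \cite{li} can now be written as
follows.

\begin{de}
For a quasi compatible pair $(a,b)$, set
$$Y_{\E}(a,z)b=\sum_{n\in \Z}a_{n}b\,z^{-n-1}=\tau\bigl(a(y)b(x)\bigr).$$
More generally, if $p$ is a denominator of $a(y)b(x)$,
$F=p\,a(y)b(x)$ and $\alpha\in \C^{\times}$, set
$$Y_{\E}^{(\alpha)}(a,z)b=\sum_{n\in \Z}a_{(\alpha,n)}b\,z^{-n-1}
=p(\alpha x+z,x)^{-1}F(\alpha x+z,x).$$
A subspace of $\E(W)$ in which all pairs are quasi compatible is
\emph{closed} if it contains all the fields $a_{n}b$ whenever it contains
$a$ and $b$.
\end{de}

Put $(R_{\alpha}a)(x)=a(\alpha x)$ for $\alpha\in \C^{\times}$. Since
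$p(\alpha y,\beta x)$ is a denominator of $a(\alpha y)b(\beta x)$, we have
$$Y_{\E}(R_{\alpha}a,z)R_{\beta}b
=p(\alpha x+\alpha z,\beta x)^{-1}F(\alpha x+\alpha z,\beta x).$$
Using this for the parameters $(1,\alpha^{-1})$ and $(\alpha,1)$, we get
\begin{equation}\label{escale}
Y_{\E}^{(\alpha)}(a,z)b=R_{\alpha}Y_{\E}(a,z)R_{\alpha^{-1}}b
=Y_{\E}(R_{\alpha}a,\alpha^{-1}z)b.
\end{equation}

We come to the substitution rule. Let $\tv$ be a finite list of further
variables, and let $\tau$ act on $\M[[\tv^{\pm 1}]]$ coefficientwise. The
coefficients of such a series are not required to have a common
denominator.

\begin{lem}\label{lrule}
Let $A\in \M[[\tv^{\pm 1}]]$ and $P\in \C[y,x,\tv]$. If every
$\tv$-coefficient of $F=PA$ is regular in $y,x$, then
$$P(x+z,x,\tv)\,\tau(A)=F|_{y=x+z}.$$
\end{lem}

\begin{proof}
Each $\tv$-coefficient of $PA$ is a finite $\C[y,x]$-linear combination of
$\tv$-coefficients of $A$. So by (\ref{elinear}) the left side is
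$\tau(PA)$. By (\ref{etau}) with $p=1$, the right side is $\tau(F)$.
\end{proof}

Applied to a product of fields, the rule gives (\ref{eintro}):

\begin{coro}\label{cinside}
Let $P$ be a denominator of a product of fields
$A=a_{1}(x_{1})\cdots a_{r}(x_{r})$, and let $F=PA$. If the pair
$(a_{i},a_{i+1})$ is quasi compatible, then
\begin{equation}\label{einside}
P|_{x_{i}=x_{i+1}+z}\cdot B(z)=F|_{x_{i}=x_{i+1}+z},
\end{equation}
where $B(z)$ is obtained from $A$ by replacing the two factors
$a_{i}(x_{i})a_{i+1}(x_{i+1})$ with
$\bigl(Y_{\E}(a_{i},z)a_{i+1}\bigr)(x_{i+1})$.
\end{coro}

\begin{proof}
Take $(y,x)=(x_{i},x_{i+1})$, and let $\tv$ consist of the other variables.
Each $\tv$-coefficient of $A$ has the form $g\,a_{i}(y)a_{i+1}(x)\,h$ with
$g,h\in \End W$. Hence $A\in \M[[\tv^{\pm 1}]]$, and $\tau(A)=B(z)$ by
(\ref{elinear}). Now use Lemma \ref{lrule}.
\end{proof}

\section{The nonlocal vertex algebra of a quasi compatible set of fields}

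In this section we prove Li's theorem. We treat closed subspaces first,
then maximal subspaces, and then the subspace generated by a given set.

\begin{thm}\label{tclosed}
Suppose that $V\subset \E(W)$ is a closed subspace containing $1_{W}$, in
which all sequences of length $2$ or $3$ are quasi compatible. Then
$(V,Y_{\E},1_{W})$ is a nonlocal vertex algebra, and $Y_{W}(a,x)=a(x)$
makes $W$ a faithful quasi $V$-module.
\end{thm}

\begin{proof}
The operation $Y_{\E}$ is bilinear on $V$, with values in $V((z))$. Taking
$p=1$ in (\ref{etau}) gives $Y_{\E}(1_{W},z)a=a$ and
$Y_{\E}(a,z)1_{W}=a(x+z)$, which proves the two axioms on $1_{W}$.

Let $a,b,c\in V$. Choose a denominator
$P=p(x_{1},x_{2})p(x_{1},x)p(x_{2},x)$ of $a(x_{1})b(x_{2})c(x)$, and put
$F=P\,a(x_{1})b(x_{2})c(x)$. Corollary \ref{cinside}, for $i=2$ and for
$i=1$, gives
\begin{align*}
P(x_{1},x+z_{2},x)\;a(x_{1})\,\bigl(Y_{\E}(b,z_{2})c\bigr)(x)
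&=F(x_{1},x+z_{2},x),\\
P(x_{2}+z_{0},x_{2},x)\;\bigl(Y_{\E}(a,z_{0})b\bigr)(x_{2})\,c(x)
&=F(x_{2}+z_{0},x_{2},x).
\end{align*}
As $V$ is closed, all the pairs $(a,b_{n}c)$ and $(a_{n}b,c)$ are quasi
compatible. So Lemma \ref{lrule} applies to the first equation with
$(y,z,\tv)=(x_{1},z_{1},z_{2})$, and to the second with
$(y,z,\tv)=(x_{2},z_{2},z_{0})$. It yields
\begin{align}
Q(z_{1},z_{2})\;Y_{\E}(a,z_{1})Y_{\E}(b,z_{2})c
&=G(z_{1},z_{2}),\label{eproduct}\\
Q(z_{0}+z_{2},z_{2})\;Y_{\E}(Y_{\E}(a,z_{0})b,z_{2})c
&=G(z_{0}+z_{2},z_{2}),\label{eiterate}
\end{align}
where $Q(z_{1},z_{2})=P(x+z_{1},x+z_{2},x)$ and
$$G(z_{1},z_{2})=\bigl(e^{z_{1}\partial_{1}+z_{2}\partial_{2}}F\bigr)|_{x_{1}=x_{2}=x}
\in \E(W)[[z_{1},z_{2}]].$$
For the right side of (\ref{eiterate}) we have used (\ref{etaylor}) and the
chain rule: substituting $x_{1}=x_{2}+z_{0}$ and then $x_{2}=x+z_{2}$
amounts to applying
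$e^{z_{2}(\partial_{1}+\partial_{2})}e^{z_{0}\partial_{1}}$ and then setting
$x_{1}=x_{2}=x$.

Write $p(y,x)=(y-x)^{k}q(y,x)$ with $q(x,x)\ne 0$. Then
$$Q(z_{1},z_{2})=(z_{1}-z_{2})^{k}z_{1}^{k}z_{2}^{k}\,u(z_{1},z_{2}),
\qquad u(0,0)=q(x,x)^{3}\ne 0.$$
Thus $u(z_{1},z_{2})$ is a unit of $\C((x))[[z_{1},z_{2}]]$, and
$u(z_{0}+z_{2},z_{2})$ is a unit of $\C((x))[[z_{0},z_{2}]]$. These rings
act on $\E(W)((z_{1}))((z_{2}))$ and $\E(W)((z_{2}))((z_{0}))$, the spaces
in which (\ref{eproduct}) and (\ref{eiterate}) respectively hold. With
$H=u^{-1}G\in \E(W)[[z_{1},z_{2}]]$ we obtain
\begin{align*}
(z_{1}-z_{2})^{k}z_{1}^{k}z_{2}^{k}\;Y_{\E}(a,z_{1})Y_{\E}(b,z_{2})c
&=H(z_{1},z_{2}),\\
z_{0}^{k}(z_{0}+z_{2})^{k}z_{2}^{k}\;Y_{\E}(Y_{\E}(a,z_{0})b,z_{2})c
&=H(z_{0}+z_{2},z_{2}).
\end{align*}
Put $z_{1}=z_{0}+z_{2}$ in the first line, compare with the second, and
divide by $z_{0}^{k}z_{2}^{k}$. This is (\ref{eassoc}) with $l=k$.

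Finally, let $a,b\in V$ and $w\in W$. Multiplying a denominator of
$a(y)b(x)$ by a monomial, we get a denominator $f$ with
$f(y,x)a(y)b(x)w\in W[[y,x]]$. On this power series the substitutions
$y=z+x$ and $y=x+z$ agree. The first gives the left side of
(\ref{equasi}), and by (\ref{etau}) the second gives the right side. The
map $Y_{W}$ is the inclusion of $V$ in $\E(W)$, so it is injective and
fixes $1_{W}$.
\end{proof}

To construct closed subspaces we need an analogue of Dong's lemma. Call a
nonzero polynomial \emph{binary} if it is a product of polynomials each of
which involves at most two variables. Then \emph{a sequence of fields is
quasi compatible if and only if its product has a binary denominator}.
Indeed, for $r\ge 2$ a binary polynomial can be written as
$\prod_{\nu}q_{\nu}(x_{i_{\nu}},x_{j_{\nu}})$ with $i_{\nu}<j_{\nu}$, and it
divides $\prod_{i<j}p(x_{i},x_{j})$ for $p=\prod_{\nu}q_{\nu}$. The converse
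and the case $r\le 1$ are trivial.

\begin{prop}\label{pdong}
Let $a,b$ be consecutive entries of a quasi compatible sequence, with the
pair $(a,b)$ quasi compatible, and let $n\in \Z$. Then the sequence remains
quasi compatible when these two entries are replaced by the single entry
$a_{n}b$.
\end{prop}

\begin{proof}
Use Corollary \ref{cinside} with $(a_{i},a_{i+1})=(a,b)$ and $P$ binary.
Write
$$P|_{x_{i}=x_{i+1}+z}=z^{s}(P_{0}+P_{1}z+\cdots+P_{d}z^{d}),\qquad
B(z)=\sum_{n<N}B_{n}z^{-n-1},$$
where $P_{0}\ne 0$ and $B_{n}=0$ for $n\ge N$. We must find a binary
denominator of $B_{n}$. The substitution turns each factor of $P$ into a
nonzero polynomial in $z$ and at most two of the $x_{j}$, and $P_{0}$ is
the product of their lowest nonzero coefficients in $z$. So $P_{0}$ is
binary. The coefficient of $z^{s-n-1}$ in (\ref{einside}) shows that
$$P_{0}B_{n}+P_{1}B_{n+1}+\cdots+P_{d}B_{n+d}$$
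is regular. Multiplying this by $P_{0}^{N-n-1}$, we see by descending
induction on $n<N$ that $P_{0}^{N-n}B_{n}$ is regular.
\end{proof}

Given a subgroup $\Gamma$ of $\C^{\times}$ and a quasi compatible set $S$,
put
$$S^{+}=\operatorname{span}\{1_{W},\ R_{\alpha}a,\ a_{n}b\;|\;
a,b\in S,\ \alpha\in \Gamma,\ n\in \Z\}\supset S.$$

\begin{coro}\label{cplus}
The subspace $S^{+}$ is quasi compatible.
\end{coro}

\begin{proof}
A product of binary polynomials is binary, so by multilinearity it is
enough to consider a sequence of the listed spanning elements. Such a
sequence arises from a sequence in $S$ by finitely many steps of three
kinds: inserting $1_{W}$, replacing $a$ by $R_{\alpha}a$, and replacing
consecutive entries $a,b\in S$ by $a_{n}b$. Each step preserves the
existence of a binary denominator. For the first we keep the denominator,
for the second we rescale one of its variables, and for the third we use
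Proposition \ref{pdong}.
\end{proof}

The two remaining parts of the theorem follow.

\begin{thm}\label{tmaximal}
Every maximal quasi compatible subspace $V$ of $\E(W)$ is closed and
contains $1_{W}$. It is a nonlocal vertex algebra under $Y_{\E}$, and
$Y_{W}(a,x)=a(x)$ makes $W$ a faithful quasi $V$-module. Moreover, $V$
contains $R_{\alpha}a$ and $a_{(\alpha,n)}b$ for all $a,b\in V$,
$\alpha\in \C^{\times}$ and $n\in \Z$.
\end{thm}

\begin{proof}
Take $\Gamma=\C^{\times}$. By Corollary \ref{cplus} and maximality,
$V^{+}=V$. Now apply Theorem \ref{tclosed} and (\ref{escale}).
\end{proof}

\begin{thm}\label{tgenerate}
Let $S\subset \E(W)$ be quasi compatible and let $\Gamma$ be a subgroup of
$\C^{\times}$. Among the closed quasi compatible subspaces that contain
$S\cup\{1_{W}\}$ and are stable under all $R_{\alpha}$ with
$\alpha\in \Gamma$, there is a smallest one, $\langle S\rangle_{\Gamma}$. It
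is a nonlocal vertex algebra under $Y_{\E}$, and $Y_{W}(a,x)=a(x)$ makes
$W$ a faithful quasi module for it. For
$a,b\in \langle S\rangle_{\Gamma}$ and $\alpha\in \Gamma$, the identities
(\ref{escale}) hold and all $a_{(\alpha,n)}b$ lie in
$\langle S\rangle_{\Gamma}$. Moreover,
\begin{equation}\label{espan}
\langle S\rangle_{\Gamma}=\operatorname{span}
\{a^{(1)}_{n_{1}}\cdots a^{(r)}_{n_{r}}1_{W}\;|\;
r\ge 0,\ a^{(i)}\in R_{\Gamma}(S),\ n_{i}\in \Z\},
\end{equation}
where $R_{\Gamma}(S)=\{R_{\alpha}a\;|\;\alpha\in \Gamma,\ a\in S\}$.
\end{thm}

\begin{proof}
Let $V$ be the union of the chain
$S\subset S^{+}\subset S^{++}\subset\cdots$, whose members are quasi
compatible by Corollary \ref{cplus}. Any finite subset of $V$ lies in one
member of the chain. Hence $V$ is a closed, quasi compatible,
$\Gamma$-stable subspace containing $S\cup\{1_{W}\}$. Every subspace with
these properties contains each member of the chain, so $V$ is the smallest
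one. Theorem \ref{tclosed} and (\ref{escale}) give all the other assertions
except (\ref{espan}).

For (\ref{espan}) we argue as in \cite{li-g1}. Let $T\subset V$ be the
right side, and let
$$K=\{a\in V\;|\;a_{n}T\subset T\mbox{ for all }n\in \Z\},$$
a subspace containing $S\cup\{1_{W}\}$. By (\ref{escale}) we have
$R_{\alpha}(a_{n}b)=\alpha^{n+1}(R_{\alpha}a)_{n}(R_{\alpha}b)$, so $T$ is
$\Gamma$-stable, and therefore so is $K$. If $a,b\in K$ and $c\in T$, then
(\ref{eassoc}) shows that a power of $z_{0}+z_{2}$ annihilates the image of
$Y_{\E}(Y_{\E}(a,z_{0})b,z_{2})c$ in $(V/T)((z_{2}))((z_{0}))$. This is a
vector space over $\C((z_{2}))((z_{0}))$, so the image is zero. Thus $K$ is
closed, and $K=V$ by minimality. Consequently $a=a_{-1}1_{W}\in T$ for
every $a\in V$.
\end{proof}

\end{document}
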